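\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{xcolor}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\defn}[1]{\emph{\color{blue} #1}}
\newcommand{\lin}[1]{\langle #1\rangle}
\newcommand{\ssm}{\smallsetminus}
\def\RR{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Stacked vertex figures]{Stacked vertex figures of neighborly spheres and polytopes and the Altshuler--Steinberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every vertex figure of a neighborly $4$-polytope is a stacked $3$-polytope. In 1973, Altshuler and Steinberg asked whether all stacked $3$-polytopes arise in this way.

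We give a positive answer for simplicial spheres: the boundary of every stacked $3$-polytope is a vertex link of a neighborly $3$-sphere. For convex polytopes our answer is partial. It is positive whenever the dual tree of the stacking has no two adjacent nodes of degree at least three, regardless of how the tetrahedra are glued.

The geometric construction uses projections of a $4$-polytope onto polygons to trade one universal edge for two disjoint ones. In the combinatorial construction, Hamiltonian cycles in vertex links play the role of these polygons.
\end{abstract}

\maketitle

\section{Introduction}

In their enumeration of the neighborly $4$-polytopes with nine vertices, Altshuler and Steinberg raised the problem of describing the vertex figures of such polytopes~\cite{AS73}. A $4$-polytope, or a simplicial $3$-sphere, is \defn{neighborly} if any two of its vertices are joined by an edge. To \defn{stack} a vertex on a triangle of a simplicial $2$-sphere is to replace the triangle by the cone over its boundary. A $3$-polytope is \defn{stacked} if its boundary can be obtained from that of a tetrahedron by repeated stacking. It is then triangulated by the initial tetrahedron and one more tetrahedron for each stacking. Joining the tetrahedra that share a triangle gives its \defn{dual tree}, whose nodes have degree at most four.

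Let $a$ be a vertex of a neighborly $4$-polytope $Q$ other than the simplex. The facets of the convex hull of the remaining vertices that are visible from~$a$ triangulate the vertex figure $Q/a$. No edge is lost when $a$ is added, so this triangulation has no interior edges, and hence $Q/a$ is stacked. Problem~1 of~\cite{AS73} asks for the converse:
\begin{quote}
\emph{Is every stacked $3$-polytope combinatorially equivalent to a vertex figure of a neighborly $4$-polytope?}
\end{quote}

Bokowski and Shemer extended the question to higher dimensions~\cite{BS87}. It is a fixed-dimensional relative of Perles' problem of whether every simplicial polytope is a quotient of a neighborly polytope, which Kortenkamp solved for $d$-polytopes with at most $d+4$ vertices~\cite{Kortenkamp97}. The closest earlier result that we know of is computational. Miyata and Padrol verified that every stacked $3$-polytope with at most $11$ vertices is a vertex figure of a neighborly oriented matroid of rank~$5$, and therefore a vertex link of a neighborly $3$-sphere~\cite{MP15}.

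We first solve the problem for spheres, with any number of vertices.

\begin{theorem}\label{thm:spheres}
For every stacked $3$-polytope $P$ there is a neighborly simplicial $3$-sphere with a vertex whose link is isomorphic to the boundary of $P$.
\end{theorem}

Note that there is no room for auxiliary vertices, since the sphere must have exactly one vertex more than~$P$. Deleting that vertex gives the following.

\begin{cor}\label{cor:balls}
The boundary of every stacked $3$-polytope is the boundary of a simplicial $3$-ball that has no interior vertices and whose graph is complete.
\end{cor}

We do not claim that these spheres are polytopal, and we do not solve the original problem in full. We do solve it as soon as the branchings of the dual tree are kept apart.

\begin{theorem}\label{thm:polytopes}
Let $P$ be a stacked $3$-polytope whose dual tree has no two adjacent nodes of degree at least three. Then $P$ is combinatorially equivalent to a vertex figure of a neighborly $4$-polytope.
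\end{theorem}

The hypothesis concerns only the abstract tree, and not the choice of the triangles along which the tetrahedra are glued. Any tree satisfies it after each of its edges is subdivided once. The number of combinatorial types covered by Theorem~\ref{thm:polytopes} has exponential growth rate greater than $5.7$, compared with $6.75$ for all stacked $3$-polytopes (Remark~\ref{rmk:count}). The method also reaches some polytopes outside this class, including a non-Hamiltonian one with $20$ vertices (Example~\ref{ex:kleetope}).

The geometric ingredients go back to Shemer's universal edges and sewing construction~\cite{Shemer82}, and to Barnette's facet splitting~\cite{Barnette81}; see~\cite{Padrol13} for a treatment via lexicographic extensions. We set them up in terms of projections in Section~\ref{sec:projections}. In Section~\ref{sec:sewing} we prove Theorem~\ref{thm:polytopes} by sewing two vertices at once, one near each end of a universal edge.

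Theorem~\ref{thm:spheres} is proved in Section~\ref{sec:spheres}, which can be read independently. There we add a vertex by coning over the boundary of a spanning stacked ball, an idea that Walkup used to build neighborly $3$-manifolds~\cite{Walkup70}. The difficulty is to keep many such balls available at the same time. Section~\ref{sec:open} discusses what remains open.

\section{Projections onto polygons}\label{sec:projections}

In this section we express the addition of a vertex to a neighborly $4$-polytope as a condition on a planar projection. We refer to~\cite{ZieglerBook} for background on polytopes, and we work throughout in homogeneous coordinates.

A finite set $Z\subset\RR^5$ with at least five elements is \defn{neighborly} if any five of its vectors are linearly independent, and the linear dependence among any six has three positive and three negative coefficients. Up to positive scaling, these sets are the homogenized vertex sets of the neighborly $4$-polytopes, and we speak of the faces of $Z$ accordingly. Subsets with at least five elements are again neighborly.

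All our sets have a distinguished element~$a$. We write \defn{$P(Z)$} for the vertex figure at~$a$, whose vertices are the images of $Z\ssm\{a\}$ in $\RR^5/\lin{a}$. Deleting from $Z$ a vertex that has degree three in $P(Z)$ undoes a stacking in $P(Z)$.

\begin{definition}
A set of vectors in a $3$-dimensional space is a \defn{polygon} if they generate distinct extreme rays of a pointed full-dimensional cone. A set $Y\subset \RR^5$ \defn{projects to a polygon} along a $2$-dimensional subspace $L$ if its image in $\RR^5/L$ is a polygon with $|Y|$ vertices.

A pair $uv$ in a neighborly set $Z$ is a \defn{universal edge} if $Z\ssm\{u,v\}$ projects to a polygon along $\lin{u,v}$. We denote this polygon by \defn{$\Pi(uv)$}.
\end{definition}

We picture a polygon in an affine section of its cone. Projecting to a polygon is an open condition on $Y$ and $L$, and small perturbations do not change the cyclic order. The facets containing a universal edge $uv$ are the sets $uv\cup e$, where $e$ is an edge of $\Pi(uv)$. In particular, if $a\notin uv$ and $x,y$ are the neighbors of $a$ in $\Pi(uv)$, then the triangles of $P(Z)$ containing $uv$ are $uvx$ and $uvy$.

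We will use the following observation several times.

\begin{lemma}\label{lem:tangent}
Let $w$ be a vertex of a polygon $\Pi$, and let $h\notin\lin{w}$. Suppose that some linear functional vanishes on $w$ and $h$ and is positive on the other vertices of~$\Pi$. Then, for all small $\varepsilon>0$, the set $\Pi\cup\{w+\varepsilon h\}$ is a polygon in which $w$ and $w+\varepsilon h$ are consecutive.
\end{lemma}

\begin{proof}
For small $\varepsilon$, the cone remains pointed and the other vertices remain extreme. The functional exposes a face generated by the two independent vectors $w$ and $w+\varepsilon h$.
\end{proof}

The next lemma is the primal form of facet splitting~\cite{Barnette81}. We include a proof because we need to follow its effect on the vertex figure.

\begin{lemma}\label{lem:split}
Let $Z$ be neighborly, let $v\in Z\ssm\{a\}$, and suppose that $Z\ssm\{v\}$ projects to a polygon along $\lin{v,d}$. Let $x,y$ be the neighbors of $a$ in this polygon. For all small $\varepsilon>0$, the vector $v'=v+\varepsilon d$ satisfies:
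\begin{enumerate}[(i)]
\item $Z\cup\{v'\}$ is neighborly and $vv'$ is one of its universal edges;
\item\label{it:fan} the triangles of $P(Z)$ visible from $v'$ form one of the two fans into which the edges $vx$ and $vy$ divide the triangles around~$v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subsets that do not contain both $v$ and $v'$ satisfy the conditions for neighborliness by continuity. A set of five vectors containing both is independent, because any three vertices of a polygon are independent. Now take distinct $z_1,\dots,z_4\in Z\ssm\{v\}$. They project to a convex quadrilateral, so there are two positive and two negative numbers $\lambda_i$ with
\[
\sum_{i=1}^4\lambda_iz_i=\mu v+\nu d=\Big(\mu-\frac{\nu}{\varepsilon}\Big)v+\frac{\nu}{\varepsilon}\,v'.
\]
We have $\nu\ne0$, since $v,z_1,\dots,z_4$ are independent. Thus the coefficients of $v$ and $v'$ have opposite signs for small~$\varepsilon$. As $\lin{v,v'}=\lin{v,d}$, this proves~(i).

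For small $\varepsilon$, only triangles containing $v$ are visible from~$v'$. An edge $vz$ separates a visible triangle from an invisible one exactly when $vv'z$ is a triangle of $P(Z\cup\{v'\})$, that is, when $z\in\{x,y\}$. This proves~(ii).
\end{proof}

\section{Double sewing}\label{sec:sewing}

In this section we prove Theorem~\ref{thm:polytopes}. We grow the dual tree from a root, and keep one universal edge for each unfinished branch.

\begin{definition}
A \defn{universal matching} of a neighborly set $Z$ is a set of pairwise disjoint universal edges that avoid~$a$, any two of which form a facet.
\end{definition}

Equivalently, each member is an edge of the polygon of every other member. If we delete a vertex other than~$a$, and discard the member containing it (if any), we are left with a universal matching of the smaller set.

\begin{proposition}\label{prop:double}
Let $M$ be a universal matching of $Z$, let $uv\in M$, and let $x,y$ be the neighbors of $a$ in $\Pi=\Pi(uv)$. Let $e,e'\notin M$ be edges of $\Pi$ that are equal or adjacent. Then there are vectors $u',v'$ such that $Z\cup\{u',v'\}$ is neighborly and has the universal matching
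\[
(M\ssm\{uv\})\cup\{uu',vv'\}.
\]
Moreover:
\begin{enumerate}[a)]
\item\label{it:a} The triangles of $P(Z)$ visible from $v'$ are the triangles $uvz$ with $z\in\{x,y\}$ and $az\neq e'$.
\item\label{it:b} The polygon $\Pi(uu')$ is obtained from $\Pi$ by inserting $v$ and $v'$ in the edge~$e$. If $e\ne e'$, then $v$ is the one next to the common vertex of $e$ and~$e'$.
\item\label{it:c} Let $s,t$ be the neighbors of $a$ in $\Pi(uu')$. The triangles of $P(Z\cup\{v'\})$ visible from $u'$ form a fan around $u$ bounded by $us$ and $ut$. This fan contains no triangle of $P(Z)$ other than, possibly, $uvx$ and $uvy$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start by choosing two distinct points $\kappa,\kappa'$ in the plane of $\Pi$ such that:
\begin{itemize}
\item $\kappa$ is beyond $e$ and strictly beneath all other edges, and likewise for $\kappa'$ and~$e'$;
\item the line $\kappa\kappa'$ is disjoint from the convex hull of~$\Pi$;
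\item if $e\neq e'$ meet at~$c$, then $\kappa'$ is beyond the edge $c\kappa$ of the polygon $\Pi\cup\{\kappa\}$.
\end{itemize}
If $e=e'$, take two interior points of $e$ and translate them slightly outwards. Otherwise, take a line that touches the polygon only at~$c$, take two points on it close to $c$ and on opposite sides of~$c$, and translate them slightly outwards. We lift $\kappa$ and $\kappa'$ to $\RR^5$, and let $\varphi$ be a functional that vanishes on $u,v,\kappa,\kappa'$ and is positive on $Z\ssm\{u,v\}$. Set
\[
v'=v+\varepsilon(u-\eta\kappa'),\qquad u'=u+\varepsilon'(v-\eta\kappa),
\]
where $\eta,\varepsilon,\varepsilon'>0$ are chosen small enough, in this order.

Modulo $L_v=\lin{v,u-\eta\kappa'}$ we have $u\equiv\eta\kappa'$. Since $L_v$ tends to $\lin{u,v}$ as $\eta\to0$, the set $Z\ssm\{v\}$ projects along $L_v$ to a polygon close to $\Pi\cup\{\kappa'\}$. By Lemma~\ref{lem:split}, the set $Z\cup\{v'\}$ is neighborly.

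In the same way, $Z\ssm\{u\}$ projects along $L_u=\lin{u,v-\eta\kappa}$ to a polygon close to $\Pi\cup\{\kappa\}$. Modulo $L_u$ we have
\[
v\equiv\eta\kappa,\qquad v'\equiv\eta(\kappa-\varepsilon\kappa').
\]
Lemma~\ref{lem:tangent}, applied with the functional~$\varphi$, shows that we still have a polygon after adding~$v'$, and that $v$ and $v'$ are consecutive in it. By Lemma~\ref{lem:split}, the set $Z\cup\{u',v'\}$ is neighborly, $uu'$ is universal, and $uu'vv'$ is a facet. If $e\ne e'$, then $\kappa-\varepsilon\kappa'$ is beneath the edge $c\kappa$, so $cv$ is an edge of $\Pi(uu')$. This proves~\ref{it:b}. Modulo $L_v$ we have $u'\equiv\eta(\kappa'-\varepsilon'\kappa)$, and so $vv'$ remains universal, again by Lemma~\ref{lem:tangent}.

Now let $m\in M\ssm\{uv\}$, and let $f$ be an inner normal of the facet $m\cup uv$. Since $m$ is an edge of $\Pi$ different from $e$ and~$e'$, we have $f(\kappa),f(\kappa')>0$. For small~$\eta$ there is a functional $f_v$ close to $f$ that vanishes on $m$ and on~$L_v$. It satisfies $f_v(u)=\eta f_v(\kappa')>0$, so it is positive on all the vertices of $\Pi(m)$ other than~$v$. By Lemma~\ref{lem:tangent}, we can add $v'$ to $\Pi(m)$, next to~$v$. Similarly, there is a functional $f_u$ that vanishes on $m$ and $L_u$ and is positive on the rest of~$Z$. For small $\varepsilon$ it is also positive on~$v'$, so we can add $u'$ next to~$u$. For small $\varepsilon'$ we have $f_v(u')>0$. Hence $m$ remains universal, and both $m\cup uu'$ and $m\cup vv'$ are facets. The facets formed by two members of $M\ssm\{uv\}$ survive, because $u'$ and $v'$ are close to $u$ and~$v$.

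Finally, let $g$ be an inner normal of a triangle of $P(Z)$. If the triangle does not contain both $u$ and~$v$, then $g(u),g(v)\ge0$ are not both zero, and so $g(u'),g(v')>0$. If the triangle is $uvz$, then $g$ defines the edge $az$ of~$\Pi$, and $g(v')=-\varepsilon\eta\, g(\kappa')$ is negative exactly when $az\neq e'$. This proves~\ref{it:a} and, together with Lemma~\ref{lem:split}\ref{it:fan}, it proves~\ref{it:c}.
\end{proof}

Three choices of $e$ and $e'$ will be enough. To \defn{subdivide} the edge $uv$ by a vertex is to replace the triangles $uvx$ and $uvy$ by the cone from that vertex over the cycle $u,x,v,y$.

\begin{cor}\label{cor:moves}
Let $M$ be a universal matching of $Z$, let $uv\in M$, and let $uvx$ and $uvy$ be the triangles of $P(Z)$ containing it. One can add vertices $u',v'$ to~$Z$, replacing $uv$ by $uu'$ and $vv'$ in~$M$, so that $P(Z)$ changes in any of the following ways.
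\begin{enumerate}[(A)]
\item\label{mv:A} $v'$ is stacked on $uvx$, and $u'$ is stacked on $uvy$.
\item\label{mv:B} $v'$ subdivides $uv$, and then $u'$ subdivides $uv'$. Here we require that $|Z|>5$ or $M=\{uv\}$.
\item\label{mv:C} $u'$ subdivides $uv$, and then $v'$ is stacked on $u'vy$. Here we require that no member of $M$ contains~$x$.
\end{enumerate}
In \ref{mv:A} and \ref{mv:B}, the polytope $P(Z\cup\{v'\})$ is the result of the first of the two operations.
\end{cor}

\begin{proof}
For \ref{mv:A}, take $e=ax$ and $e'=ay$. Then $v'$ sees only $uvx$. The neighbors of $a$ in $\Pi(uu')$ are $v$ and~$y$, so $u'$ sees only $uvy$.

For \ref{mv:B}, let $e=e'$ be an edge of $\Pi(uv)$ that avoids $a$ and is not in~$M$. It exists because the members of $M$ are disjoint. Then $v'$ sees $uvx$ and $uvy$. The neighbors of $a$ in $\Pi(uu')$ are $x$ and~$y$, so $u'$ sees $uv'x$ and $uv'y$.

For \ref{mv:C}, take $e'=ax$, and let $e$ be the other edge of $\Pi(uv)$ at~$x$. Then $v'$ sees only $uvy$. The neighbors of $a$ in $\Pi(uu')$ are $x$ and~$y$, so $u'$ sees $uxv$, $uvv'$ and $uv'y$. The new triangles are
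\[
uu'x,\quad uu'y,\quad u'vx,\quad u'vv',\quad u'v'y,\quad vv'y,
\]
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytopes}]
Root the dual tree at a leaf. The \defn{base} of a tetrahedron is the triangle that it shares with its parent, and its \defn{apex} is the remaining vertex. As the base of the root we take any of its triangles on the boundary of~$P$. A tetrahedron is \defn{branching} if it has at least two children. By hypothesis, the children of a branching tetrahedron are not branching. After some further stackings, we may assume that every branching tetrahedron has three children, each of which has exactly one child. The extra vertices can be deleted at the end.

We construct neighborly sets $Z$ for which $P(Z)$ is the stacked polytope given by larger and larger subtrees $U$ containing the root. Each tetrahedron of $U$ has either all or none of its children in~$U$. We call it \defn{open} if it has no child in~$U$. We maintain a universal matching with one member $m_\tau$ for each open tetrahedron~$\tau$, such that:
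\begin{enumerate}[(i)]
\item\label{inv:1} $m_\tau$ is an edge of $\tau$ containing its apex;
\item\label{inv:2} $m_\tau$ is disjoint from all the other open tetrahedra.
\end{enumerate}
At the start, $U$ is the root and $Z$ is a basis of $\RR^5$, all of whose pairs are universal edges. If $U$ is not yet the whole tree, choose an open tetrahedron $\tau$ that has children. Let $p$ be its apex and $wxy$ its base, with $m_\tau=wp$. Note that $p$ has degree three in~$P(Z)$.

\smallskip
\emph{Suppose first that $\tau$ has a single child.} We add it so that its edge in the matching joins its apex to the apex of~$\tau$.
\begin{itemize}
\item If the base of the child is $wpx$, apply \ref{mv:A} with $(u,v)=(w,p)$ and delete~$u'$. The case of $wpy$ is symmetric.
\item If its base is $pxy$, apply \ref{mv:B} with $(u,v)=(w,p)$ and delete~$u'$. Combinatorially, $v'$ is now stacked on $wxy$, and $v$ is stacked on $v'xy$. From now on $v'$ plays the role of~$p$, and $v$ is the new apex.
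\end{itemize}
Conditions \ref{inv:1} and \ref{inv:2} are preserved. Observe that \ref{inv:2} was not needed to carry out this step.

\smallskip
\emph{Suppose now that $\tau$ is branching.} Let $q$ be the apex of its child with base $pxy$, and let $\rho$ be the child of that child, with apex~$r$. By~\ref{inv:2}, no member of the matching contains $x$ or~$y$. We take $(u,v)=(w,p)$.
\begin{itemize}
\item If the base of $\rho$ is $pqy$, apply \ref{mv:C} and rename $u',v,v'$ as $p,q,r$. The case of $pqx$ is symmetric.
\item If its base is $qxy$, apply \ref{mv:B} and rename $u',v',v$ as $p,q,r$.
\end{itemize}
In both cases $p,q,r$ are stacked as in~$P$, and the two new members of the matching are $wp$ and~$qr$. Next we apply \ref{mv:A} to~$wp$. This creates the other two children of~$\tau$, and gives each of them a member of the matching that satisfies~\ref{inv:1}. We then add the child of each of them by the previous step.

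The new open tetrahedra are the three grandchildren of~$\tau$. The member of the matching assigned to each of them consists of its own apex and the apex of its parent. These two vertices belong to no other open tetrahedron. The older members avoid $\tau$ and all the new vertices, so they avoid the grandchildren. Hence \ref{inv:1} and \ref{inv:2} hold again, and we can continue until $U$ is the whole tree.
\end{proof}

\begin{example}\label{ex:kleetope}
The \defn{Kleetope} of a simplicial $3$-polytope is obtained by stacking on all of its triangles. Start with a basis $\{a,u,v,x,y\}$ and the universal matching $\{uv,xy\}$, and apply \ref{mv:A} to both members. The vertex figure becomes the Kleetope of the tetrahedron, and the matching joins each of the four new vertices $p$ to an old vertex~$w$. For each such pair, apply \ref{mv:B} with $w$ and $p$ in the roles of $u$ and~$v$, delete~$p$, and apply \ref{mv:A} to the member containing~$w$.

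The result is a neighborly $4$-polytope with $21$ vertices that has the second iterated Kleetope of the tetrahedron as a vertex figure. This figure is not covered by Theorem~\ref{thm:polytopes}. Its graph has no Hamiltonian path, since $12$ of its $20$ vertices are pairwise non-adjacent.
\end{example}

\begin{remark}\label{rmk:count}
A stacked polytope with a chosen ordered boundary triangle is encoded by a rooted ternary tree. The number of these trees grows at the exponential rate $27/4$, and the choice of the triangle only contributes a linear factor. Let $T(z)$ count, by nodes, the trees in which no two nodes with at least two children are adjacent. They all satisfy the hypothesis of Theorem~\ref{thm:polytopes}. Let $S(z)$ count those among them whose root has at most one child. Then $S=z(1+3T)$ and $T=S+z(3S^2+S^3)$, so that
\[
z-(1-3z)S+3z^2(3S^2+S^3)=0.
\]
At $z=7/40$, the left side is positive for every $S\geq0$: using $S^3\ge\frac43S-\frac{16}{27}$, it is bounded below by a quadratic with negative discriminant. Hence the series diverges at $7/40$, and the upper exponential growth rate of the class is at least $40/7>5.7$.
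\end{remark}

\section{Neighborly spheres with a prescribed link}\label{sec:spheres}

We now turn to Theorem~\ref{thm:spheres}. Let $\Delta$ be a neighborly simplicial $3$-sphere with a distinguished vertex~$a$. The polygon of Lemma~\ref{lem:split} traces a Hamiltonian cycle in the link of~$v$. Here we keep only such a cycle, and we leave $a$ out of it. This lets us decide later where to insert~$a$, so that the same cycle can serve several triangles of~$\lk(a)$.

\begin{definition}
A \defn{panel} at a vertex $w\neq a$ is a triangulated disk $D_w\subseteq\lk(w)$ without interior vertices, whose vertices are all the vertices of $\Delta$ except $a$ and~$w$. We write $C_w$ for its boundary cycle, and $B_w$ for the set of tetrahedra of the cone $w*D_w$.

A \defn{panel system} on a set $W$ of vertices consists of a panel at each $w\in W$ and, for each $z\in W\ssm\{w\}$, an edge of $C_w$ containing $z$ that is \defn{reserved} for~$z$, such that:
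\begin{enumerate}[(P1)]
\item\label{P1} if $zs$ is reserved for $z$ in $C_w$ and $wt$ is reserved for $w$ in~$C_z$, then $wzst$ is a tetrahedron and $B_w\cap B_z=\{wzst\}$;
\item\label{P2} no tetrahedron belongs to three of the sets $B_w$;
\item\label{P3} no edge of a cycle $C_w$ is reserved for two vertices.
\end{enumerate}
The edges of $C_w$ that are not reserved are \defn{free}. An ordered triple $(w;x,y)$ is \defn{admissible} if $w\in W$, the triangle $wxy$ is in $\lk(a)$, the edge $xy$ is in~$C_w$, and both edges of $C_w$ at $x$ are free.
\end{definition}

Removing a vertex from $W$, and freeing the edges reserved for it, leaves a panel system. The next lemma performs one stacking.

\begin{lemma}\label{lem:step}
Let $(w;x,y)$ be admissible for a panel system on $W$, and let $xx'$ be the other edge of $C_w$ at~$x$. Then there is a neighborly $3$-sphere $\Delta'$, with one new vertex~$p$, in which $\lk(a)$ is changed by stacking $p$ on $wxy$. It has a panel system on $W\cup\{p\}$ with the following cycles.
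\begin{enumerate}[a)]
\item $C'_w$ is $C_w$ with $xy$ replaced by the path $x,p,y$. The edge $xp$ is reserved for~$p$, and $py$ is free.
\item $C'_p$ is $C_w$ with $xx'$ replaced by the path $x,w,x'$. The edge $wx'$ is reserved for~$w$, and $xw$ is free.
\item For $z\in W\ssm\{w\}$, the cycle $C'_z$ is $C_z$ with the edge $wt$ reserved for $w$ replaced by the path $w,p,t$. The edge $wp$ is reserved for~$w$, and $pt$ is reserved for~$p$.
\end{enumerate}
Every other edge has the status that it had in the cycle from which it comes.
\end{lemma}

\begin{proof}
Glue the triangle $axy$ to $D_w$. This gives a disk $E\subseteq\lk(w)$ whose boundary passes through every vertex except~$w$. The cone $K=w*E$ is a ball with boundary $E\cup(w*\partial E)$. This boundary contains all the vertices of $\Delta$ and all the edges of~$K$. Hence replacing $K$ by $p*\partial K$ yields a neighborly sphere~$\Delta'$. The only removed tetrahedron containing $a$ is $awxy$, and the new ones are $apxy$, $apwx$ and $apwy$. Thus $\lk(a)$ changes as stated.

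For $z\in W\ssm\{w\}$, write $zs$ and $wt$ for the two reserved edges in~\ref{P1}; the vertices $s$ and $t$ depend on~$z$. By admissibility, $zs$ is neither $xy$ nor~$xx'$. We define the new panels as follows:
\begin{itemize}
\item $D'_w$ is the cone from $p$ over the path obtained by removing the edge $xy$ from $C_w$;
\item $D'_p$ is $D_w$ together with the triangle $wxx'$;
\item $D'_z$ is $D_z$ with the triangle $wst$ replaced by $wsp$ and $pst$.
\end{itemize}
They are disks without interior vertices, and they have the stated boundaries. The first two lie in the links of $w$ and $p$ by the construction of~$\Delta'$. For the third, $wzst$ is the only tetrahedron of $B_z$ that was removed. The tetrahedra $pwzs$ and $pzst$ belong to $\Delta'$ because $zs\in\partial E$ and $zst\in E$.

We list the new tetrahedra that lie in some of the sets $B'$.
\begin{itemize}
\item For each edge $e\neq xy$ of $C_w$, the tetrahedron $pw\cup e$ lies in $B'_w$. It also lies in $B'_p$ if $e=xx'$, and in $B'_z$ if $e$ is reserved for~$z$.
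\item For each triangle $\sigma$ of $D_w$, the tetrahedron $p\cup\sigma$ lies in $B'_p$. It also lies in $B'_z$ if $w\cup\sigma\in B_z$.
\end{itemize}
There are no other incidences with new tetrahedra. Since $xx'$ is free, conditions \ref{P2} and \ref{P3} for the old system show that each of these tetrahedra is in at most two sets. Moreover,
\[
B'_w\cap B'_p=\{wpxx'\},\qquad B'_w\cap B'_z=\{wzsp\},\qquad B'_p\cap B'_z=\{pzst\},
\]
which agrees with the new reserved edges. For distinct $z,z'\in W\ssm\{w\}$, the sets $B'_z$ and $B'_{z'}$ share no new tetrahedron. Their old common tetrahedron survives by~\ref{P2}, and the edges that they reserve for each other survive by~\ref{P3}. This proves \ref{P1} and \ref{P2} for the new system, and \ref{P3} is immediate from the description of the cycles.
\end{proof}

To iterate the lemma, we treat two of the three new triangles with the panel at~$p$, and then return to the panel at $w$ for the third. The following statement records what has to survive in the meantime.

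\begin{proposition}\label{prop:recursion}
Let $(w;x,y)$ be admissible for a panel system on $W$, and let $T$ be obtained from the triangle $wxy$ by repeated stacking. Then there is a neighborly $3$-sphere in which $\lk(a)$ is changed by replacing $wxy$ with~$T$. It has a panel system on the same set~$W$, with cycles~$C^*_z$, such that:
\begin{enumerate}[(i)]
\item\label{rec:1} each $C_z^*$ is obtained from $C_z$ by replacing edges with paths through new vertices, and the edge reserved for a vertex lies in the path that replaces the edge previously reserved for it;
\item\label{rec:2} no free edge is replaced by a longer path, except possibly the edge $xy$ of~$C_w$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the number of stackings, the case of no stackings being trivial. Note that, by~\ref{rec:1}, a path that replaces a free edge consists of free edges.

Let $p$ be the first vertex stacked in~$T$. It divides $T$ into three triangulations with fewer stackings, one for each of $pxy$, $pxw$ and $wpy$. Apply Lemma~\ref{lem:step} to obtain a panel system on $W\cup\{p\}$.

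The edges at $x$ in the cycle of $p$ are $xy$ and $xw$, and both are free. Hence $(p;x,y)$ is admissible, and we fill the triangle $pxy$ by induction.

After this, $xw$ is still a free edge of the cycle of~$p$, by~\ref{rec:2}. The other edge at $x$ lies in the path that replaced $xy$, so it is free too. Hence $(p;x,w)$ is admissible, and we fill $pxw$ by induction.

Now remove $p$ from the panel system. In the cycle of~$w$, the edge $py$ was free, so by~\ref{rec:2} it has survived both inductive steps. The other edge at $p$ lies in the path that replaced~$xp$. By~\ref{rec:1}, it could only have been reserved for~$p$, and so it is now free. Hence $(w;p,y)$ is admissible, and we fill $wpy$ by induction.

Each of these four operations satisfies~\ref{rec:1} for the cycles and the reservations of the vertices of~$W$, and therefore so does their composition. Finally, consider a free edge of an original cycle, other than the edge $xy$ of~$C_w$. It is still a free edge after Lemma~\ref{lem:step}, and it is not the exceptional edge in any of the three inductive steps. This proves~\ref{rec:2}.
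\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
By starting from a leaf of the dual tree, we can obtain the boundary of $P$ from the boundary of a tetrahedron $wxyz$ by stacking repeatedly inside the triangle $wxy$. Let $\Delta$ be the boundary of the $4$-simplex $awxyz$. The triangle $xyz$ is a panel at~$w$, and it forms a panel system on $\{w\}$ in which every edge is free. Thus $(w;x,y)$ is admissible, and Proposition~\ref{prop:recursion} gives the required sphere.
\end{proof}

Corollary~\ref{cor:balls} follows because the complement of an open vertex star in a simplicial $3$-sphere is a ball bounded by the link.

\section{Discussion and open problems}\label{sec:open}

\subsubsection*{Adjacent branchings:}
By Theorem~\ref{thm:polytopes}, a counterexample to the original question must have two adjacent tetrahedra with at least three neighbors each. By Theorem~\ref{thm:spheres}, it cannot be certified by an argument that is valid for all simplicial spheres. We used the hypothesis of Theorem~\ref{thm:polytopes} to move the universal edges away from the vertices shared by different branches, as operation~\ref{mv:C} requires. The iterated Kleetopes of the tetrahedron are natural test cases. Example~\ref{ex:kleetope} realizes the second one, and we do not know whether the third is a vertex figure of a neighborly $4$-polytope.

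\subsubsection*{Stacked subpolytopes:}
Subsets of a neighborly set are neighborly. Hence every $3$-polytope spanned by some of the vertices of $P(Z)$ is stacked, and in particular no six of these vertices span an octahedron. Does every stacked $3$-polytope have a realization with this property? A negative answer would solve the problem of Altshuler and Steinberg without leaving dimension three.

\subsubsection*{Oriented matroids and higher dimensions:}
Neighborly oriented matroids lie between the settings of our two theorems, and it would be interesting to know whether the result of~\cite{MP15} holds for any number of vertices. One can also ask for a higher-dimensional analogue of panel systems, with a view to the version of Perles' problem for spheres: is the boundary of every simplicial polytope the link of a face in an odd-dimensional neighborly sphere?

\end{document}
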